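# The sample size threshold for maximum likelihood estimation in higher-order log-linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the hierarchical log-linear model containing all interactions among at most $t$ of $K$ categorical variables, under multinomial sampling. We determine the order of the sample size $N$ needed for the maximum likelihood estimate to exist, for fixed $t\ge3$ and growing $K$. Under the uniform distribution, and for a wider class of distributions, the threshold is of order $K^{t-1}$, with no logarithmic factor. The main result is the lower bound, which improves on the classical order $K^{\lfloor t/2\rfloor}$. We show that if $N\le cK^{t-1}$ then, with probability tending to one, the observed table is the only nonnegative table with its $t$-way margins. The proof constructs a primal-dual witness whose main term and correction lie in different interaction subspaces. The same witness shows that nuclear norm minimization identifies the random sign components of a symmetric tensor up to rank $cK^{t-1}$.

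## 1. Introduction

Log-linear models are a standard tool for describing dependence among categorical variables. Fitted values, goodness-of-fit statistics and their degrees of freedom all rest on the maximum likelihood estimate (MLE), which may fail to exist when the table is sparse. Haberman [10], Eriksson et al. [7] and Fienberg and Rinaldo [8] characterized this failure in terms of the faces of the marginal polytope. Their criteria decide the question for a given table, but do not say how many observations are needed.

For logistic regression, the answer goes back to Cover [5] and was completed by Candès and Sur [4]. Much less is known for tables with many variables. Bogdan, Bosy and Skalski [2] found the threshold $\log_2K$ for the binary main-effects model under uniform sampling, and began the study of higher-order interactions. Johnson and Sullivant [11] and Skalski and Stroiński [21] studied the smallest samples for which the MLE can exist.

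For the model with all interactions among at most $t$ variables, classical arguments give two bounds. The dimension count of Rao [19] shows that the MLE fails to exist below order $K^{\lfloor t/2\rfloor}$. A separability argument in the manner of [5] shows that it exists above order $K^{t-1}$. The bounds agree for $t=2$, but differ by a power of $K$ for every $t\ge3$. To our knowledge, the correct order was not known even for $t=3$.

In this article, we prove that the threshold is of order $K^{t-1}$. Below it, the margins determine the whole table, even among tables with real entries. The threshold is thus of order $d/\log I$, where $d$ is the number of parameters and $I$ the number of cells. Donoho and Tanner [6] found this scaling for typical faces of Gaussian polytopes. Here the design matrix is deterministic and has highly correlated rows, and the marginal polytope is only $(2^t-1)$-neighborly in the worst case (Kahle [12]).

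Our method resembles, in outline, the analysis of the log-linear group-lasso by Nardi and Rinaldo [17]. They decompose the parameter into orthogonal interaction blocks and apply the primal-dual witness construction of Wainwright [25]: solve the optimality conditions on the true support, then verify strict dual feasibility elsewhere. In our setting, the roles of cells and parameters are reversed. The sparse object is now the table, and the witness is a log-linear parameter that is maximized at the observed cells. We place the correction term of the witness in interactions that its main term does not use. This creates the independence needed to avoid logarithmic losses.

Other ingredients have precedents. The main term is a version of the outer-product rule for higher-order associative memories. That rule stores order $K^{t-1}$ patterns as approximate local optima (Newman [18]), but loses a logarithm for exact ones (Venkatesh and Baldi [23]). Interpolating values and gradients is the method of Candès and Fernandez-Granda [3], and building a witness from independent parts of the data recalls Gross [9]. The closest constructions concern third-order tensors with random components on the sphere. In dimension $K$, Li et al. [16] reach rank $K^{17/16}$, and Kivva and Potechin [14] reach $K^{3/2}$ up to logarithms.

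The paper is organized as follows. Section 2 describes the models and Section 3 constructs the witness. Section 4 contains the main results, which are discussed in Section 5. The proofs are in Section 6.

### 1.1. Notation

Variable $k$ has $I_k$ levels, with $2\le I_k\le q_*$. The set of cells is $\mathcal I=\prod_{k=1}^K\{1,\dots,I_k\}$. The observations $X_1,\dots,X_N$ are independent cells with distribution $\pi$, and $X_{jk}$ is the $k$th coordinate of $X_j$. The table of counts is $\mathbf n\in\mathbb R^{\mathcal I}$.

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. For a multilinear form, it denotes the largest absolute value over unit arguments. The Frobenius norm is $\|\cdot\|_F$. Constants $c,C$ depend only on $t$ and $q_*$. "With high probability" means with probability tending to one as $K\to\infty$.

## 2. Log-linear models

For $h\subseteq\{1,\dots,K\}$, let $\mathcal U_h\subset\mathbb R^{\mathcal I}$ be the subspace of interactions indexed by $h$. It consists of the functions of the coordinates in $h$ that sum to zero over each of these coordinates. The subspaces are mutually orthogonal. The model of order $t$ requires the logarithm of the mean table to lie in
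$$
\mathcal M_t=\bigoplus_{|h|\le t}\mathcal U_h .
$$
This is the span of all functions of at most $t$ variables. Its dimension $d_t$ is of order $K^t$. Two tables $\mathbf m$ and $\mathbf n$ have the same $t$-way margins exactly when $\langle f,\mathbf m-\mathbf n\rangle=0$ for every $f\in\mathcal M_t$. We use the following classical criterion [10, 7, 8].

**Lemma 2.1.** *The following are equivalent.*

1. *The MLE under $\mathcal M_t$ exists.*
2. *Some strictly positive real table has the same $t$-way margins as $\mathbf n$.*
3. *No nonconstant $f\in\mathcal M_t$ attains its maximum at every observed cell.*

If $N<d_{\lfloor t/2\rfloor}$, some nonzero $g\in\mathcal M_{\lfloor t/2\rfloor}$ vanishes at all observed cells, and $f=-g^2$ violates statement 3. This is the classical lower bound.

**Definition 2.2.** The table $\mathbf n$ is *determined by its margins* if no other nonnegative real table has the same $t$-way margins.

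If such a table has an empty cell, the MLE does not exist.

## 3. The primal-dual witness

Fix $t\ge3$ and put $L=t+1$. Suppose that $L^2s$ of the variables have a common number $q$ of levels. Divide them into $L$ *groups*, and divide each group into $L$ *blocks* of $s$ variables. Put $p=s(q-1)$.

Choose contrasts $\zeta(1),\dots,\zeta(q)\in\mathbb R^{q-1}$ with
$$
\langle\zeta(a),\zeta(b)\rangle=q\,\mathbb 1\{a=b\}-1 .
$$
At a uniform level, $\zeta$ has mean zero and identity covariance. Encode a block by stacking the contrasts of its variables and dividing by $\sqrt p$. This gives a unit vector in $\mathbb R^p$. Encode a group by stacking its block vectors and dividing by $\sqrt L$. This gives a unit vector in $\mathbb R^{Lp}$. A cell $i$ is thereby mapped to a point $u(i)=(u^1(i),\dots,u^L(i))$ of the sphere
$$
\mathbb S=\{y=(y^1,\dots,y^L):\ y^g\in\mathbb R^{Lp},\ \|y\|^2=L\}.
$$
Each coordinate of $u(i)$ depends on one variable. Hence every polynomial of degree at most $t$ in $u(i)$ belongs to $\mathcal M_t$. We write $u_j=u(X_j)$.

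**Definition 3.1.** A *witness* is a homogeneous polynomial $F$ of degree $t$ such that $F(u_j)=L$ for all $j$, and $|F(y)|<L$ for all $y\in\mathbb S\setminus\{\pm u_1,\dots,\pm u_N\}$.

**Lemma 3.2.** *Suppose that a witness exists, and that there are homogeneous polynomials $\varphi_1,\dots,\varphi_N$ of degree $t-1$ with $\varphi_j(u_l)=\mathbb 1\{j=l\}$. Then $\mathbf n$ is determined by its margins, whatever the observed values of the remaining variables.*

Let $e_t$ be the elementary symmetric polynomial of degree $t$ in $L$ variables. We construct a witness in three steps.

1. **Main term.** Put
$$
H_j(y)=e_t\big(\langle u_j^1,y^1\rangle,\dots,\langle u_j^L,y^L\rangle\big),\qquad H=\sum_{j=1}^NH_j .
$$
Then $H_j(u_j)=L$ and $\nabla H_j(u_j)=tu_j$. The other observations add the unwanted gradient
$$
v_j=(v_j^1,\dots,v_j^L)=\nabla(H-H_j)(u_j).
$$

2. **Restricted problem.** Let $\mathcal Q$ be the space of polynomials on $\mathbb R^{Lp}$ of the form $Q(z)=\sum_RQ_R(z^a:a\in R)$. Here $z^1,\dots,z^L$ are the blocks of $z$, the set $R$ ranges over the $t$-subsets of blocks, and $Q_R$ is multilinear. Give $\mathcal Q$ the Euclidean norm $(\sum_R\|Q_R\|_F^2)^{1/2}$. For each group $g$, define $A_gQ=(\nabla Q(u_j^g))_{j\le N}$. Let $Q_g$ be the minimum norm solution of
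$$
A_gQ=(v_j^g)_{j\le N}. \tag{3.1}
$$

3. **Strict dual feasibility.** Put
$$
F(y)=H(y)-\sum_{g=1}^LQ_g(y^g). \tag{3.2}
$$
Then $\nabla F(u_j)=tu_j$, and Euler's identity gives $F(u_j)=L$. It remains to check that $|F|<L$ away from the points $\pm u_j$.

The main term uses only interactions among variables from distinct groups, while each correction uses interactions inside one group. The matrix $A_g$ therefore depends on group $g$ alone. Given that group, the right-hand side of (3.1) is still a centered random function of the others.

## 4. Asymptotic analysis

We let $K\to\infty$ with $t\ge3$ and $q_*$ fixed. The sample size, the numbers of levels and the distribution $\pi$ may change with $K$. We do not require $\pi$ to belong to the model.

### 4.1. Nonexistence of the MLE

In the next four statements, the $L^2s$ variables of Section 3 are independent and uniform, and $p\to\infty$. We first show that the restricted problem is well conditioned.

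**Lemma 4.1.** *There is $\alpha>0$ such that, if $N\le\alpha p^{t-1}$, then with high probability $A_gA_g^\top\succeq(2L^{t-1})^{-1}\mathrm I$ for every $g$, and the polynomials $\varphi_j$ of Lemma 3.2 exist.*

**Lemma 4.2.** *For every $\eta>0$ there is $\alpha>0$ such that, if $N\le\alpha p^{t-1}$, then with high probability every component of every correction satisfies $\|Q_{g,R}\|\le\eta$.*

To control the main term, define for each $t$-subset $S$ of groups and each $J\subseteq\{1,\dots,N\}$ the multilinear form
$$
T_S^J(w)=\sum_{j\notin J}\prod_{g\in S}\langle u_j^g,w^g\rangle .
$$

**Lemma 4.3.** *For every $\eta\in(0,1)$ there is $\alpha>0$ such that, if $N\le\alpha p^{t-1}$, then with high probability the following hold for all unit vectors $w^1,\dots,w^L$.*

(a) *$\|T_S^J\|\le5$ for all $S$ and all $J$ with $|J|\le p^{1/8}$.*

(b) *There is a set $J$ with $|J|\le p^{1/8}$ such that $|T_S^J(w)|\le\eta$ for all $S$.*

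(c) *If $w^g=u_j^g$ for some $g\in S$, then $|T_S^{\{j\}}(w)|\le2\eta$.*

**Theorem 4.4.** *There is $\alpha>0$, depending only on $t$ and $q_*$, such that, if $N\le\alpha p^{t-1}$, then with high probability (3.2) is a witness.*

We can now state the main result. It restricts only the joint law of a fraction of the variables.

**Theorem 4.5.** *Assume, for a fixed $\gamma\in(0,1]$,*

- [NE] *there is a set of at least $\gamma K$ variables whose joint probabilities are at most $1/\gamma$ times the uniform ones.*

*There is $c_0=c_0(t,q_*,\gamma)>0$ such that, if $N\le c_0K^{t-1}$, then with high probability $\mathbf n$ is determined by its $t$-way margins and the MLE under $\mathcal M_t$ does not exist.*

**Remark.** Let $\widehat{\mathbf m}_\lambda$ be the table fitted by the group-lasso over $\mathcal M_t$, with design blocks $\mathrm U_h$ and penalty $\lambda\sum_h\lambda_h\|\theta_h\|$. The optimality conditions in [17] give $\|\mathrm U_h^\top(\mathbf n-\widehat{\mathbf m}_\lambda)\|\le N\lambda\lambda_h$. Every limit point of $\widehat{\mathbf m}_\lambda$ as $\lambda\downarrow0$ thus has the margins of $\mathbf n$. On the event of Theorem 4.5, it follows that $\widehat{\mathbf m}_\lambda\to\mathbf n$. A vanishing penalty reproduces the data, although the model has exponentially fewer parameters than cells.

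Since the witness is valid on the whole sphere, it also identifies tensor decompositions.

**Corollary 4.6.** *Let $K$ be a multiple of $(t+1)^2$, and let $X_1,\dots,X_N$ be independent and uniform on $\{-1,1\}^K$. There is $c>0$ such that, if $N\le cK^{t-1}$, the following holds with high probability. For all $a_1,\dots,a_N>0$, among the representations*
$$
\sum_ja_jX_j^{\otimes t}=\sum_lb_l\,y_l^{\otimes t},\qquad b_l\in\mathbb R,\quad y_l\in\mathbb R^K,\quad\|y_l\|=\sqrt K,
$$
*the one on the left is the unique minimizer of $\sum_l|b_l|$, up to collecting proportional terms.*

For $t=3$, the rank is of order $K^2$. The components here are sign vectors, whereas [14, 16] treat spherical ones.

### 4.2. Existence of the MLE

The matching upper bound follows by standard arguments, which we include for completeness.

**Theorem 4.7.** *Assume, for a fixed $\kappa>0$,*

- [EX] *under $\pi$, each level of each variable has conditional probability at least $\kappa$, given any values of the other variables.*

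*If $N\ge\max\{d_{t-1},16\kappa^{-t}\}$, the MLE under $\mathcal M_t$ fails to exist with probability at most*
$$
2Kq_*\,(2eN/d_{t-1})^{d_{t-1}}\,2^{-\kappa^tN/4}.
$$
*In particular, it exists with high probability if $N\ge C_0K^{t-1}$, where $C_0=C_0(t,q_*,\kappa)$.*

Under [NE] and [EX], the threshold for existence is therefore of order $K^{t-1}$. Both conditions hold for the uniform distribution. They also hold, for example, for zero-field Ising models with bounded degrees and couplings and at least $\gamma K$ connected components.

## 5. Conclusions

We have determined the order of the sample size at which maximum likelihood estimation becomes possible in the log-linear model of order $t\ge3$. It is smaller than the number of parameters by a factor of order $K$.

The result also bears on disclosure limitation. For $N\le c_0K^{t-1}$, the exact $t$-way margins identify every record. Unlike the reconstruction attacks of Kasiviswanathan et al. [13], this requires no knowledge of any attribute. Our statement concerns identifiability only, since the associated linear program has one unknown for each cell.

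Three questions remain. The constants $c_0$ and $C_0$ do not match, and we have not shown that the transition occurs at a single constant. Condition [NE] excludes tables in which every variable has a markedly nonuniform margin. Finally, we have not treated orders $t$ that grow with $K$.

## 6. Proofs

We begin with some facts about the uniform setting of Section 4.1. The vectors $u_j^g$ are independent over $j$ and $g$. For a fixed unit vector $w$, the variable $r=\langle u_j^g,w\rangle$ has mean zero and variance $1/(Lp)$. Hoeffding's lemma gives $\mathbb Ee^{\lambda r}\le e^{q\lambda^2/(2Lp)}$, whence
$$
\mathbb P(|r|>z)\le2e^{-Lpz^2/(2q)},\qquad \mathbb E\,e^{Lpr^2/(4q)}\le\sqrt2. \tag{6.1}
$$
Since $N$ is polynomial in $p$, with high probability
$$
|\langle u_j^g,u_l^g\rangle|\le p^{-1/4}\quad\text{for all } g\text{ and all } j\ne l. \tag{6.2}
$$
On this event, Gershgorin's theorem gives, for all $g$ and $w$,
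$$
\sum_{j\in J}\langle u_j^g,w\rangle^2\le(1+p^{-1/8})\|w\|^2\quad\text{whenever }|J|\le p^{1/8}. \tag{6.3}
$$
The unit sphere of $\mathbb R^n$ has a $\delta$-net with at most $(3/\delta)^n$ points. Moving each argument of a $t$-linear form $T$ to such a net changes its value by at most $t\delta\|T\|$.

**Proof of Lemma 3.2.** Let $\mathbf m\ge0$ have the margins of $\mathbf n$. The function $L-F\circ u$ is nonnegative, belongs to $\mathcal M_t$ and is orthogonal to $\mathbf n$. It is therefore orthogonal to $\mathbf m$, so $\mathbf m$ is supported on the cells where $F(u(i))=L$.

For odd $t$, these cells have $u(i)\in\{u_1,\dots,u_N\}$. For even $t$, they may also have $u(i)=-u_j$. In that case, $1-\sum_j\varphi_j$ equals $0$ at each $u_l$ and $2$ at each $-u_l$. Testing the margins against this function shows that the latter cells carry no mass.

Finally, $\varphi_j(u(i))\mathbb 1\{i_k=a\}$ belongs to $\mathcal M_t$. Hence
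$$
\sum_{i:\ u(i)=u_j,\ i_k=a}\mathbf m_i=\mathbb 1\{X_{jk}=a\}
$$
for all $j,k,a$. Among the cells with $u(i)=u_j$, the table $\mathbf m$ thus has mass one at $X_j$ and none elsewhere. $\square$

**Proof of Lemma 4.1.** Fix a group. Let $x_j^1,\dots,x_j^L$ be its unit block vectors in observation $j$, and put $r_{jl}^a=\langle x_j^a,x_l^a\rangle$. Let $A$ be the gradient map at the points $(x_j^1,\dots,x_j^L)=\sqrt L\,u_j^g$. By homogeneity, $A_g=L^{-(t-1)/2}A$, so it suffices to show that $AA^\top\succeq\mathrm I/2$.

*Step 1: the Gram matrix.* Consider a vector $z\in\mathbb R^p$ attached to observation $j$ and block $a$. For each $R\ni a$, its image under $A^\top$ has as $R$-component the tensor $\bigotimes_{b\in R}x_j^b$, with the factor $x_j^a$ replaced by $z$.

For a single observation, write $z^a=\beta_ax_j^a+z_\perp^a$ with $z_\perp^a\perp x_j^a$. The image of $(z^1,\dots,z^L)$ has squared norm
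$$
t\sum_a\|z_\perp^a\|^2+\sum_R\Big(\sum_{a\in R}\beta_a\Big)^2
=t\sum_a\|z_\perp^a\|^2+(L-2)\Big(\sum_a\beta_a\Big)^2+\sum_a\beta_a^2 .
$$
So the diagonal block of $AA^\top$ belonging to each observation is at least the identity.

The rest of $AA^\top$ is a sum of $Lt^2$ matrices, one for each $R$ and each pair $a,b\in R$. After relabeling the blocks, such a matrix is $\Gamma\otimes\mathrm I_p$ if $a=b$, and $\Xi$ if $a\ne b$. Here $\Gamma_{jj}=0$, $\Xi_{jj}=0$ and, for $j\ne l$,
$$
\Gamma_{jl}=\prod_{a=1}^{t-1}r_{jl}^a,\qquad
\Xi_{jl}=x_l^1(x_j^2)^\top\prod_{a=3}^tr_{jl}^a .
$$
We show that $\|\Gamma\|,\|\Xi\|\le C\sqrt\alpha$ with high probability. For small $\alpha$, this gives $AA^\top\succeq\mathrm I/2$. It also shows that the Gram matrix $\mathrm I+\Gamma$ of the tensors $x_j^1\otimes\dots\otimes x_j^{t-1}$ is invertible. Their dual basis supplies the polynomials $\varphi_j$.

*Step 2: closed walks.* For a closed walk $\omega$ on the observation indices, let $\mu(\omega)$ be the expectation of the product of $r^1_{jl}$ over its steps $j\to l$. If $\omega$ visits $v$ distinct indices, then
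$$
0\le\mu(\omega)\le p^{-(v-1)}. \tag{6.4}
$$
To see this, identify the levels with $\mathbb Z_q$. Then
$$
r_{jl}^1=p^{-1}\sum_\chi\chi(X_j)\overline{\chi(X_l)},
$$
where $\chi$ ranges over the $p$ nontrivial characters that depend on a single variable of the block. Attach an independent uniform such character to every step. By orthogonality, $\mu(\omega)$ is the probability that, at every index, the incoming and outgoing characters have equal products.

Choose $v-1$ steps that form a spanning tree of the visited indices, and condition on the characters of the other steps. The equation at a leaf determines the character of its tree step. Removing leaves successively determines all $v-1$ tree characters, which proves (6.4).

*Step 3: comparison of moments.* Put $\ell=\lceil\log p\rceil$. The sums below run over closed walks $\omega=(j_1,l_1,\dots,j_\ell,l_\ell)$ with cyclically consecutive entries distinct. Independence of the blocks gives
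$$
\mathbb E\operatorname{tr}\Gamma^{2\ell}=\sum_\omega\mu(\omega)^{t-1},\qquad
\mathbb E\operatorname{tr}(\Xi\Xi^\top)^\ell=\sum_\omega\mu(\omega')\mu(\omega'')\mu(\omega)^{t-2}.
$$
Here $\omega'=(j_1,\dots,j_\ell)$ and $\omega''=(l_1,\dots,l_\ell)$ are closed walks, possibly with loops. If $\omega$ visits $v$ indices, their numbers of visited indices add up to at least $v$. Apply (6.4) to every factor except one copy of $\mu(\omega)$. Both moments are then at most
$$
p^{t-1}\sum_\omega p^{-(t-2)v}\mu(\omega).
$$

The value $\mu(\omega)$ depends only on the pattern of coincidences in $\omega$. A pattern with $v$ classes is realized by at most $N^v\le(\alpha p^{t-1})^v$ walks. On $N'=\lceil\alpha p\rceil+2\ell$ indices, the same pattern is realized by at least $(\alpha p)^v$ walks. Since all terms are nonnegative, both moments are at most
$$
p^{t-1}\sum_{\text{patterns}}(\alpha p)^v\mu\ \le\ p^{t-1}\,\mathbb E\operatorname{tr}(W-\mathrm I)^{2\ell},
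$$
where $W$ is the Gram matrix of $N'$ independent block vectors.

We use Theorem 5.58 of Vershynin [24]. It states that a $p\times N'$ matrix with $N'\le p$ and independent isotropic sub-Gaussian columns of norm $\sqrt p$ has all singular values within $C\sqrt{N'}+z$ of $\sqrt p$, except with probability $2e^{-cz^2}$. Thus $\|W-\mathrm I\|\le C_1\sqrt\alpha$, except with probability $2e^{-c\alpha p}$. Also, $\|W-\mathrm I\|\le p$ always.

For large $p$, both moments are therefore at most $2p^t(C_1\sqrt\alpha)^{2\ell}$. By Markov's inequality, each of $\|\Gamma\|$ and $\|\Xi\|$ exceeds $e^tC_1\sqrt\alpha$ with probability at most $2p^{-t}$. $\square$

**Proof of Lemma 4.2.** Fix $g$, $R$ and a tensor product $U$ of $t$ unit vectors, regarded as an element of $\mathcal Q$ with only an $R$-component. On the event that $A_g$ satisfies the bound of Lemma 4.1,
$$
\langle Q_g,U\rangle=\sum_j\langle a_j,v_j^g\rangle,\qquad
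(a_j)_j=(A_gA_g^\top)^{-1}A_gU,\qquad \sum_j\|a_j\|^2\le2L^{t-1}.
$$
Both this event and the vectors $a_j$ depend only on group $g$. Moreover,
$$
v_j^g=\sum_{S\ni g}\ \sum_{l\ne j}u_l^g\prod_{b\in S\setminus\{g\}}\langle u_j^b,u_l^b\rangle .
$$
For each of the $t$ sets $S\ni g$, choose a group $b\in S\setminus\{g\}$, and put
$$
\rho_{jl}=\prod_{b'\in S\setminus\{g,b\}}\langle u_j^{b'},u_l^{b'}\rangle .
$$
The contribution of $S$ to $\langle Q_g,U\rangle$ is
$$
Z_S=\sum_{j\ne l}D_{jl}\langle u_j^b,u_l^b\rangle,\qquad D_{jl}=\rho_{jl}\langle a_j,u_l^g\rangle,\quad D_{jj}=0 .
$$
The matrix $D$ does not depend on group $b$. It satisfies $\|D\|_F^2\le2L^{t-1}\Lambda$, where
$$
\Lambda=\max_j\Big\|\sum_{l\ne j}\rho_{jl}^2\,u_l^g(u_l^g)^\top\Big\|
$$
depends neither on $U$ nor on group $b$.

We claim that $\Lambda\le e\alpha$ with high probability. On (6.2), we may insert the factor $\mathbb 1\{\rho_{jl}^2\le p^{-1/2}\}$ in each summand, since $t\ge3$. Given $X_j$, the resulting summands are independent and positive semidefinite, with norm at most $p^{-1/2}$. The mean of their sum is at most $N(Lp)^{-(t-1)}\mathrm I\preceq\alpha\mathrm I$. The matrix Chernoff inequality (Tropp [22], Theorem 1.1) bounds the probability that the norm of the sum exceeds $e\alpha$ by $Lp\,e^{-\alpha\sqrt p}$. A union bound over $j$ proves the claim.

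Now condition on all groups except $b$, on the event that $\Lambda\le e\alpha$ and $A_g$ satisfies its bound. Then $\|D\|_F\le C\sqrt\alpha$, and
$$
Z_S=\frac1{Lp}\sum_{n=1}^{q-1}\ \sum_k\ \sum_{j\ne l}D_{jl}\,\zeta_n(X_{jk})\zeta_n(X_{lk}),
$$
where $k$ ranges over the $Ls$ variables of group $b$. For each $n$, the inner sums form a centered quadratic form in independent, bounded, centered variables, with matrix $B=D\otimes\mathrm I_{Ls}$.

The Hanson–Wright inequality [20] bounds the tail of such a form at level $z$ by $2\exp(-c\min\{z^2/\|B\|_F^2,\,z/\|B\|\})$. Here $\|B\|_F^2\le C\alpha p$ and $\|B\|\le C\sqrt\alpha$. Hence, conditionally,
$$
\mathbb P\big(|Z_S|>\eta/(2t)\big)\le2q\exp\big(-cp\min\{\eta^2/\alpha,\ \eta/\sqrt\alpha\}\big).
$$
Let the factors of $U$ range over a $1/(2t)$-net. There are at most $(6t)^{tp}$ choices. For small $\alpha$, a union bound gives $|\langle Q_g,U\rangle|\le\eta/2$ for all of them, with high probability. It follows that $\|Q_{g,R}\|\le\eta$. $\square$

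**Proof of Lemma 4.3.** Put $\delta=\eta/(12t)$, and let $\varepsilon\in(0,1/2)$ be chosen below. For a tuple $w$ of unit vectors, define
$$
J(w)=\{j:\ |\langle u_j^g,w^g\rangle|>\varepsilon\text{ for some }g\}.
$$
By (6.3), $|J(w)|\le2L/\varepsilon^2\le p^{1/8}$ for large $p$.

Fix $w$ and $S$. Then $T_S^{J(w)}(w)$ is a sum of $N$ independent copies of
$$
\xi=\prod_{g\in S}r_g\cdot\mathbb 1\{\max_{g\le L}|r_g|\le\varepsilon\},\qquad r_g=\langle u_1^g,w^g\rangle .
$$
The untruncated product has mean zero and is bounded by one. So (6.1) gives $|\mathbb E\xi|\le2Le^{-Lp\varepsilon^2/(2q)}$.

Put $\lambda=Lp/(4q\varepsilon)$, and take distinct $g,g'\in S$. Since $t\ge3$,
$$
\lambda|\xi|\le\lambda\varepsilon|r_gr_{g'}|\le Lp(r_g^2+r_{g'}^2)/(8q).
$$
Independence and (6.1) then give $\mathbb E\,\xi^2e^{\lambda|\xi|}\le Cp^{-t}$. Using $e^z\le1+z+z^2e^{|z|}$, we obtain
$$
\mathbb P\big(|T_S^{J(w)}(w)|>\eta/2\big)\le2\exp\Big(-\frac{\eta Lp}{8q\varepsilon}+\frac{C\alpha p}{\varepsilon^2}+o(1)\Big).
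$$
There are at most $(3/\delta)^{L^2p}$ tuples of points from a $\delta$-net. Choose $\varepsilon$ so that $\eta/(8q\varepsilon)\ge L\log(3/\delta)+2$, and then $\alpha$ so that $C\alpha/\varepsilon^2\le1$. With high probability, $|T_S^{J(w)}(w)|\le\eta/2$ for all $S$ and all net tuples. We work on this event and on (6.2).

Applying the Cauchy–Schwarz inequality and (6.3) to two factors shows that
$$
\|T_S^\varnothing-T_S^J\|\le2\quad\text{whenever }|J|\le p^{1/8}.
$$
Thus $|T_S^\varnothing|\le5/2$ on the net, so $\|T_S^\varnothing\|\le(5/2)/(1-t\delta)\le3$. This proves (a).

For an arbitrary tuple $w$, take a net tuple $\tilde w$ within $\delta$ of it in each group, and put $J=J(\tilde w)$. Then $|T_S^J(w)|\le\eta/2+5t\delta\le\eta$, which proves (b).

If $w^g=u_j^g$, then $\langle u_j^g,\tilde w^g\rangle\ge1-\delta>\varepsilon$, so $j\in J$. Each summand indexed by $J\setminus\{j\}$ has a factor of size at most $p^{-1/4}$, by (6.2). Applying (6.3) to two of the other factors gives $|T_S^{\{j\}}(w)|\le\eta+2p^{-1/4}$. This proves (c) for large $p$. $\square$

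**Proof of Theorem 4.4.** Put $\rho=1/(40L)$. We choose $\eta$ small in terms of $t$, and then $\alpha$ so that Lemmas 4.1–4.3 apply. We work on their events and on (6.2), with $p^{-1/8}\le\eta$.

*Points near an observation.* Let $y=u_j+\Delta\in\mathbb S$ with $\|\Delta\|\le\rho$. The numbers $r_g=\langle u_j^g,y^g\rangle$ are nonnegative, and $\sum_gr_g=L-\|\Delta\|^2/2$. Let $\bar r\le1$ be their average. Maclaurin's inequality gives
$$
0\le H_j(y)\le L\bar r^{\,t}\le L\bar r=L-\|\Delta\|^2/2 .
$$
The difference
$$
F-H_j=\sum_ST_S^{\{j\}}-\sum_{g,R}Q_{g,R}
$$
has zero gradient at $u_j$, by (3.1). By homogeneity, it also has value zero there. Expand each multilinear form at $u_j+\Delta$. The terms of degree zero and one in $\Delta$ cancel in the total.

A term of $T_S^{\{j\}}$ of degree between $2$ and $t-1$ retains an argument $u_j^g$. By Lemma 4.3(c), it is at most $2\eta\|\Delta\|^2$ in absolute value. The term of degree $t$ is at most $5\|\Delta\|^3$, by Lemma 4.3(a). Each term of $Q_{g,R}$ of degree at least two is at most $\eta\|\Delta\|^2$, by Lemma 4.2. If $2^{t+1}L^2\eta\le1/8$, we get
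$$
|F(y)-H_j(y)|\le2^{t+1}L^2\eta\|\Delta\|^2+5L\|\Delta\|^3\le\|\Delta\|^2/4 .
$$
Hence $|F(y)|<L$ when $\Delta\ne0$. Since $|F(-y)|=|F(y)|$, the same holds near $-u_j$.

*All other points.* Suppose that $y\in\mathbb S$ and $|F(y)|\ge L$. We show that $y$ is within $\rho$ of some $\pm u_j$, which completes the proof.

Put $r_j=(\langle u_j^g,y^g\rangle)_{g\le L}$ and $b_j=\|r_j\|^2/L$. Apply Lemma 4.3(b) to the normalized components of $y$, and use Lemma 4.2 and (6.3). This gives a set $J$ with
$$
\sum_{j\in J}|e_t(r_j)|\ge L-C\eta,\qquad\sum_{j\in J}b_j\le1+\eta .
$$
The Maclaurin and Cauchy–Schwarz inequalities give $|e_t(r_j)|\le Lb_j^{t/2}$. Therefore
$$
1-C\eta\le(1+\eta)\max_{j\in J}b_j^{t/2-1}.
$$
Since $t\ge3$, some $j\in J$ has $b_j\ge1-C\eta$. The remaining $b_l$, $l\in J$, sum to at most $C\eta$. For this $j$,
$$
|e_t(r_j)|\ge L-C\eta,\qquad\|r_j\|^2\le L(1+\eta).
$$

On the ball $\|r\|^2\le L$, the function $|e_t|$ reaches $L$ only at $\pm(1,\dots,1)$. Indeed, equality forces $|r_g|=1$ for all $g$. It also forces the $L$ monomials, which then equal $r_g\prod_{g'}r_{g'}$, to have a common sign.

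By compactness, $r_j$ is arbitrarily close to $\pm(1,\dots,1)$ once $\eta$ is small enough in terms of $t$. Since $\|y\mp u_j\|^2=2L\mp2\sum_g\langle u_j^g,y^g\rangle$, we may choose $\eta$ so that this distance is at most $\rho$. $\square$

**Proof of Theorem 4.5.** Put $s=\lfloor\gamma K/(q_*L^2)\rfloor$. Among the variables in [NE], some set $B$ of $L^2s$ variables has a common number of levels. Their joint law $\pi_B$ is again at most $1/\gamma$ times the uniform law $\sigma_B$.

Draw $N_1=\lfloor\alpha p^{t-1}\rfloor$ independent configurations from $\sigma_B$, with $\alpha$ small enough for Lemma 4.1 and Theorem 4.4. Accept a configuration $z$ with probability $\gamma\pi_B(z)/\sigma_B(z)$. The accepted configurations are independent with law $\pi_B$, and with high probability there are at least $\gamma N_1/2$ of them. For small $c_0$, this number is at least $N$.

Complete the first $N$ accepted configurations to cells using the conditional law under $\pi$, and complete the others arbitrarily. This couples $\mathbf n$ with a table $\mathbf n'$ of total $N_1$ such that $\mathbf n'\ge\mathbf n$ with high probability. By Lemma 4.1, Theorem 4.4 and Lemma 3.2, with high probability $\mathbf n'$ is determined by its margins.

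If $\mathbf m\ge0$ has the margins of $\mathbf n$, then $\mathbf m+\mathbf n'-\mathbf n\ge0$ has those of $\mathbf n'$. Hence $\mathbf m=\mathbf n$. Finally, $N<2^K$ for large $K$, so $\mathbf n$ has an empty cell. By Lemma 2.1, the MLE does not exist. $\square$

**Proof of Corollary 4.6.** Take $q=2$ and use all $K$ variables, so that $u_j=\sqrt{L/K}\,X_j$. Apply to both representations the linear functional on symmetric tensors that sends $y^{\otimes t}$ to $F(\sqrt{L/K}\,y)$. This gives
$$
L\sum_ja_j=\sum_lb_lF(\sqrt{L/K}\,y_l)\le L\sum_l|b_l| .
$$
Equality forces each $y_l$ with $b_l\ne0$ to be one of the $\pm X_j$. The polynomials $\varphi_j(y)\langle u_j,y\rangle$ show that the tensors $X_j^{\otimes t}$ are linearly independent. The collected coefficients are therefore the $a_j$. $\square$

**Proof of Theorem 4.7.** Suppose that the MLE does not exist. By Lemma 2.1, some nonconstant $f\in\mathcal M_t$ is maximized at every observed cell. There are a variable $k$ and levels $a,b$ such that
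$$
g(i)=f(i^{k\to a})-f(i^{k\to b})
$$
is not identically zero, where $i^{k\to a}$ is the cell $i$ with its $k$th coordinate set to $a$. The function $g$ belongs to $\mathcal M_{t-1}$ and does not depend on $i_k$.

We bound $\pi(g\ne0)$ by an argument of Klivans and Meka [15]. Let $h$ be maximal under inclusion among the sets for which $g$ has a nonzero $\mathcal U_h$-component. Fix any values of the variables outside $h$. The other components become functions of proper subsets of $h$, so they cannot cancel this one. By [EX], every configuration on $h$ has conditional probability at least $\kappa^{|h|}$. Hence $\pi(g\ne0)\ge\kappa^{t-1}$.

Exchanging $a$ and $b$ if necessary, we may assume that $\pi(g>0)\ge\kappa^{t-1}/2$. The set
$$
\{i:\ i_k=b,\ g(i)>0\}
$$
then has probability at least $\kappa^t/2$. It contains no observed cell, because changing $i_k$ to $a$ would increase $f$.

For fixed $k$ and $b$, these sets form a class of Vapnik–Chervonenkis dimension at most $d_{t-1}$ as $g$ ranges over $\mathcal M_{t-1}$. We use the $\varepsilon$-net theorem [1]. For a class of dimension at most $d$ and $N\ge\max\{d,8/\varepsilon\}$, it bounds by $2(2eN/d)^d2^{-\varepsilon N/2}$ the probability that some member of mass at least $\varepsilon$ contains no observation. Taking $\varepsilon=\kappa^t/2$ and a union bound over $k$ and $b$ completes the proof. $\square$

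## References

1. Blumer, A., Ehrenfeucht, A., Haussler, D. and Warmuth, M.K. (1989). Learnability and the Vapnik–Chervonenkis dimension. *J. ACM* **36** 929–965.
2. Bogdan, K., Bosy, M. and Skalski, T. Maximum likelihood estimation for discrete exponential families and random graphs. arXiv:1911.13143.
3. Candès, E.J. and Fernandez-Granda, C. (2014). Towards a mathematical theory of super-resolution. *Comm. Pure Appl. Math.* **67** 906–956.
4. Candès, E.J. and Sur, P. (2020). The phase transition for the existence of the maximum likelihood estimate in high-dimensional logistic regression. *Ann. Statist.* **48** 27–42.
5. Cover, T.M. (1965). Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. *IEEE Trans. Electron. Comput.* **14** 326–334.
6. Donoho, D.L. and Tanner, J. (2009). Counting faces of randomly projected polytopes when the projection radically lowers dimension. *J. Amer. Math. Soc.* **22** 1–53.
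7. Eriksson, N., Fienberg, S.E., Rinaldo, A. and Sullivant, S. (2006). Polyhedral conditions for the nonexistence of the MLE for hierarchical log-linear models. *J. Symbolic Comput.* **41** 222–233.
8. Fienberg, S.E. and Rinaldo, A. (2012). Maximum likelihood estimation in log-linear models. *Ann. Statist.* **40** 996–1023.
9. Gross, D. (2011). Recovering low-rank matrices from few coefficients in any basis. *IEEE Trans. Inform. Theory* **57** 1548–1566.
10. Haberman, S.J. (1974). *The Analysis of Frequency Data*. Univ. Chicago Press.
11. Johnson, J. and Sullivant, S. The codegree, weak maximum likelihood threshold, and the Gorenstein property of hierarchical models. arXiv:2310.11560.
12. Kahle, T. (2010). Neighborliness of marginal polytopes. *Beiträge Algebra Geom.* **51** 45–56.
13. Kasiviswanathan, S.P., Rudelson, M., Smith, A. and Ullman, J. (2010). The price of privately releasing contingency tables and the spectra of random matrices with correlated rows. In *Proc. 42nd STOC*.
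14. Kivva, B. and Potechin, A. Exact nuclear norm, completion and decomposition for random overcomplete tensors via degree-4 SOS. arXiv:2011.09416.
15. Klivans, A. and Meka, R. (2017). Learning graphical models using multiplicative weights. In *Proc. 58th FOCS* 343–354.
16. Li, Q., Prater, A., Shen, L. and Tang, G. (2022). A super-resolution framework for tensor decomposition. *Inf. Inference* **11**.
17. Nardi, Y. and Rinaldo, A. (2012). The log-linear group-lasso estimator and its asymptotic properties. *Bernoulli* **18** 945–974.
18. Newman, C.M. (1988). Memory capacity in neural network models: Rigorous lower bounds. *Neural Networks* **1** 223–238.
19. Rao, C.R. (1947). Factorial experiments derivable from combinatorial arrangements of arrays. *Suppl. J. Roy. Statist. Soc.* **9** 128–139.
20. Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* **18** no. 82.
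21. Skalski, T. and Stroiński, T. Level sets and maximum likelihood estimation for the Ising model. arXiv:2511.20925.
22. Tropp, J.A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* **12** 389–434.
23. Venkatesh, S.S. and Baldi, P. (1991). Programmed interactions in higher-order neural networks: The outer-product algorithm. *J. Complexity* **7** 443–479.
24. Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing* 210–268. Cambridge Univ. Press.
25. Wainwright, M.J. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). *IEEE Trans. Inform. Theory* **55** 2183–2202.
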